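\documentclass{article}
\title{Finite length for unramified $\mathrm{GL}_2$: degenerating a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
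\newcommand{\rbar}{\overline{r}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an unramified $p$-adic field. We give a short proof of
Bertoletti's theorem that the mod $p$ representations of $\GL_2(K)$ cut out
by a generic Galois representation in the cohomology of Shimura curves have
finite length, whatever their multiplicity. The new step is an elementary
proof that the Iwasawa algebra of a ramified torus acts faithfully on every
smooth representation of $\GL_2(K)$ which is nontrivial on $\SL_2(K)$:
Frobenius and conjugation carry any relation on the torus to the unipotent
subgroup. This replaces the weight cycling, $(\varphi,\Gamma)$-modules and
duality of the original proof, and the control of ideals underlying the later
proof of Zhao and Dotto--Le--Le Hung--Morra.
\end{abstract}

\tableofcontents

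\section{Introduction}
\subsection{Main results}\label{sec:main}

Let $p\ge5$ be a prime, unramified in a totally real field $F$. Let $D$ be a
quaternion algebra over $F$, split above $p$ and at a single infinite place.
Choose a place $v\mid p$, and put $K:=F_v$, $f:=[K:\Qp]$ and $q:=p^f$. Our
coefficients lie in a sufficiently large finite field $\F$ of characteristic
$p$. A continuous absolutely irreducible
$\rbar\colon\Gal(\overline F/F)\to\GL_2(\F)$ and a compact open subgroup
$V^v\subseteq(D\otimes_F\mathbb A_F^{\infty,v})^\times$ give rise to an
admissible smooth representation of $\GL_2(K)$,
\begin{equation}\label{eq:pi}
\pi(V^v):=\varinjlim_{V_v}\Hom_{\Gal(\overline F/F)}
\bigl(\rbar,H^1_{\text{\'et}}(X_{V^vV_v}\times_F\overline F,\F)\bigr).
\end{equation}
Here $V_v$ runs over the compact open subgroups of $\GL_2(K)$, and
$X_{V^vV_v}$ is the Shimura curve of level $V^vV_v$, normalised as in
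\cite[\S3.1]{BD14}.

We call $\rbar$ \emph{generic} when:
\begin{enumerate}[(i)]
\item it stays absolutely irreducible over $F(\mu_p)$;
\item its local framed deformation ring is formally smooth over $W(\F)$ at
each $w\nmid p$ which ramifies in $D$ or in $\rbar$;
\item on the inertia group at $v$ it is a twist of
\[
\begin{pmatrix}\omega_f^{\sum_{j=0}^{f-1}(r_j+1)p^j}&*\\0&1\end{pmatrix},
\qquad *\ne0,\quad 12\le r_j\le p-15,
\]
where $\omega_f$ is Serre's fundamental character of level $f$.
\end{enumerate}
These conditions follow from those of \cite[\S1.1]{Ber2}, where the $r_j$ are
confined to a smaller interval. Our purpose is to give a short proof of the
main theorem of that article.

\begin{theorem}[Theorem~\ref{thm:global}]\label{thm:intro-global}
If $\rbar$ is generic, then for every level $V^v$ the length of the
$\GL_2(K)$-representation $\pi(V^v)$ is finite.
\end{theorem}

Under a multiplicity one assumption, finite length is due to Breuil, Herzig,
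Hu, Morra and Schraen \cite{BHHMS4}. Bertoletti removed that assumption, in
\cite{Ber1} when $\rbar$ is semisimple at $v$ and in \cite{Ber2} when it is
not. A different proof, which does not need genericity, was then found by
Dotto, Le, Le Hung and Morra \cite{DLLM}. They deduce the result from work of
Sorgdrager \cite{SorThesis} and a theorem of Zhao \cite[Theorem~1.1]{Zhao}.
The latter says that an infinite-dimensional finitely generated Iwasawa module
satisfying a Casimir annihilation condition is finitely generated and faithful
over the Iwasawa algebra of a ramified torus. The difficult half is
faithfulness. Zhao obtains it by Frobenius pairs and the control of localised
annihilator ideals along a tower of uniform groups, with a separate treatment
of two exceptional loci.

We show that, for representations of the whole group $\GL_2(K)$, faithfulness
has a direct proof which needs no finiteness hypothesis. Put
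\[
\Pi:=\begin{pmatrix}0&1\\p&0\end{pmatrix},\qquad
T:=\exp(\OK\Pi)\subseteq\SL_2(K).
\]

\begin{theorem}[Theorem~\ref{thm:faithful}]\label{thm:intro-faithful}
Let $\pi$ be a smooth representation of $\GL_2(K)$ over $\F$. Either
$\F[\![T]\!]$ acts faithfully on $\pi$, or $\SL_2(K)$ acts trivially on $\pi$.
\end{theorem}

Counting ranks over $\F[\![T]\!]$ turns this into a criterion for finite
length.

\begin{theorem}[Theorem~\ref{thm:fl}]\label{thm:intro-fl}
A smooth representation $\pi$ of $\GL_2(K)$ over $\F$ with
$\dim_\F\pi^T<\infty$ has finite length. At most $\dim_\F\pi^T$ of its
Jordan--H\"older constituents are infinite-dimensional.
\end{theorem}

The method does not give the finer results of
\cite[Theorems~1.1.2, 1.1.3]{Ber2} on the constituents, nor the length bound
found there. It also does not reprove Zhao's theorem for compact groups, since
we conjugate by an unbounded sequence in $\GL_2(K)$.

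\subsection{Outline of the article}

Section~\ref{sec:prelim} fixes notation and states hypothesis (H), an upper
bound on the graded module of the dual of a representation. A bound of this
kind is an input to all the proofs mentioned above, and it is the only global
input to ours. It follows from the second of the four hypotheses of
\cite[\S2.3]{Ber2}. We do not use the other three.

Section~\ref{sec:faithful} contains the new argument. Suppose that a measure
$\mu$ on $\OK$ kills $\pi$ when it acts through $x\mapsto\exp(xX)$, for
$X=\Pi$. The set of matrices $X$ with this property is closed and invariant
under conjugation. Because we are in characteristic $p$, it is also stable
under multiplication by $|\F|$. It therefore contains the nilpotent matrices.
This reduces Theorem~\ref{thm:intro-faithful} to the unipotent subgroup, for
which faithfulness goes back to Hu, Morra and Schraen \cite{HMS}. We prove the
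case of their result that we need from the non-archimedean Stone--Weierstrass
theorem. The geometric idea, that a rescaled semisimple orbit tends to the
nilpotent cone, is the classical one of the asymptotic cone.

In Section~\ref{sec:local} we check that (H) forces $\dim_\F\pi^T<\infty$ and
prove Theorem~\ref{thm:intro-fl}. The choice of the ramified torus and the
argument for its finiteness property are Zhao's \cite{Zhao}. The use of ranks
to bound the length comes from \cite{DLLM}, and is an instance of the
principle that holonomic objects have finite length, cf.\
\cite[Theorem~1.3]{Timmins}. We give both proofs in full.

In Section~\ref{sec:global} we recall where (H) is established in the global
setting, and deduce Theorem~\ref{thm:intro-global}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p\ge5$, the extension $K/\Qp$ is unramified of degree $f$, and
representations are smooth with coefficients in $\F$. We assume that $\F$
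receives the $f$ embeddings $\kappa_0,\dots,\kappa_{f-1}$ of the residue field
$\F_q$ of $K$, and we put $Q:=|\F|$. The dual $\pi^\vee:=\Hom_\F(\pi,\F)$ of a
representation $\pi$ carries the contragredient action.

\subsection{Measures}

Let $R:=\F[\![\OK]\!]=\varprojlim_n\F[\OK/p^n\OK]$ be the algebra of
$\F$-valued measures on the additive group $\OK$, and let $\delta_x\in R$ be
the Dirac measure at $x$. If $e_1,\dots,e_f$ is a $\mathbb Z_p$-basis of
$\OK$, then $R$ is the power series ring over $\F$ in the variables
$\delta_{e_i}-1$. We denote its maximal ideal by $\n$.

For $a\in\OK$, let $a_*$ be the continuous $\F$-algebra endomorphism of $R$
with $a_*\delta_x=\delta_{ax}$. In each $\F[\OK/p^n\OK]$ we have
$(\sum c_x\delta_x)^Q=\sum c_x\delta_{Qx}$, so
\begin{equation}\label{eq:frob}
Q_*\mu=\mu^Q\qquad\text{for all }\mu\in R.
\end{equation}

\subsection{One-parameter subgroups}

Consider the set
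\[
\fs:=\{X\in\mathrm M_2(K)\mid \tr X=0,\ \det X\in p\OK\}.
\]
It is stable under conjugation by $\GL_2(K)$ and under multiplication by
$\OK$. It contains $\Pi$ and $E:=\smat{0&1\\0&0}$. For $X\in\fs$, the matrix
$X^2$ is the scalar $u:=-\det X$, so that
\begin{equation}\label{eq:exp}
\exp(X)=C(u)+S(u)X,\qquad
C(u):=\sum_{n\ge0}\frac{u^n}{(2n)!},\quad
S(u):=\sum_{n\ge0}\frac{u^n}{(2n+1)!}.
\end{equation}
As $v_p((2n+1)!)\le 2n/(p-1)\le n/2$, both series define continuous maps
$p\OK\to1+p\OK$. Thus $\exp\colon\fs\to\SL_2(K)$ is continuous and commutes
with conjugation, and $x\mapsto\exp(xX)$ is a homomorphism on $\OK$.

Given a representation $\pi$ of $\GL_2(K)$, each $X\in\fs$ therefore defines an
$\F$-algebra homomorphism $R\to\End_\F(\pi)$, written $\mu\mapsto\mu(X)$, by
\[
\mu(X)w:=\int_{\OK}\exp(xX)w\,d\mu(x)\qquad(w\in\pi).
\]
The integrand is locally constant, so the integral is a finite sum. By
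construction,
\begin{equation}\label{eq:rules}
\mu(aX)=(a_*\mu)(X),\qquad \mu(gXg^{-1})=g\,\mu(X)\,g^{-1}
\qquad(a\in\OK,\ g\in\GL_2(K)).
\end{equation}
We identify $\OK$ with $T$, and $R$ with $\F[\![T]\!]$, through
$x\mapsto\exp(x\Pi)$.

\subsection{The main hypothesis}

Let $I\subseteq\GL_2(\OK)$ be the upper Iwahori subgroup, $I_1$ its pro-$p$
radical, and $Z_1$ the group of scalar matrices in $I_1$. Let $\m$ be the
maximal ideal of $\Lambda:=\F[\![I_1/Z_1]\!]$. For a $\Lambda$-module $M$ we
write $\gr M:=\bigoplus_{n\ge0}\m^nM/\m^{n+1}M$, with the $n$-th summand in
degree $n$. For $0\le j\le f-1$, let $y_j,z_j\in\m/\m^2$ be the classes of
\[
\sum_{\lambda\in\F_q^\times}\kappa_j(\lambda)^{-1}
\Bigl(\smat{1&[\lambda]\\0&1}-1\Bigr),\qquad
\sum_{\lambda\in\F_q^\times}\kappa_j(\lambda)^{-1}
\Bigl(\smat{1&0\\p[\lambda]&1}-1\Bigr),
\]
where $[\lambda]$ is the Teichm\"uller lift. The finite torus $I/I_1$ acts on
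$y_j$ and $z_j$ by inverse characters.

We use the following description of $\gr\Lambda$, from \cite[\S5.3]{BHHMS1}
and \cite[\S3.1]{BHHMS2}. It is a noetherian $\F$-algebra generated by the
$y_j$ and $z_j$. The commutators $h_j:=[y_j,z_j]$ are central, and the
quotient by them is the commutative polynomial ring in the $y_j,z_j$. If $J$
is the two-sided ideal generated by all the $h_j$ and $y_jz_j$, then
\begin{equation}\label{eq:quot}
(\gr\Lambda)/J=\F[y_j,z_j\mid 0\le j\le f-1]/(y_jz_j\mid 0\le j\le f-1).
\end{equation}

If $\pi$ is an admissible representation of $\GL_2(K)$ with a central
character, then $Z_1$ acts trivially and $\pi^\vee$ is a finitely generated
$\Lambda$-module. Our hypothesis is:
\begin{enumerate}
\item[(H)] $\pi$ is admissible with a central character, and some power of $J$
annihilates $\gr(\pi^\vee)$.
\end{enumerate}
The next lemma is contained in the proof of \cite[Corollary~5.3.5]{BHHMS1}.

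\begin{lemma}\label{lem:mult}
Let $\pi$ be admissible with a central character, and suppose that
\begin{equation}\label{eq:mult}
[\pi[\m^3]:\chi]=[\pi[\m]:\chi]
\quad\text{for every character $\chi$ of $I$ occurring in $\pi[\m]$.}
\end{equation}
Then $J$ annihilates $\gr(\pi^\vee)$, so $\pi$ satisfies {\rm(H)}.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, the parts of degrees $0$ and $2$ of $\gr(\pi^\vee)$ have
no character of $I/I_1$ in common. The elements $h_j$ and $y_jz_j$ have degree
$2$ and are fixed by $I/I_1$, so they kill the part of degree $0$. That part
generates the module. Hence the central elements $h_j$ kill $\gr(\pi^\vee)$,
and so do the $y_jz_j$, which are central modulo the $h_j$.
\end{proof}

\section{Faithfulness}\label{sec:faithful}

This section proves Theorem~\ref{thm:intro-faithful}. Hypothesis (H) plays no
role in it.

\subsection{Ideals containing all the dilates of a measure}

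We use Kaplansky's form of the Stone--Weierstrass theorem \cite{Kap}: if $Y$ is
a compact Hausdorff space and $L$ is a non-archimedean local field, then an
$L$-subalgebra of the continuous functions $\mathcal C(Y,L)$ which contains
the constants and separates points is dense for the supremum norm.

The following lemma is a special case of \cite[Th\'eor\`eme~1.1]{HMS}, for
which we give a direct proof.

\begin{lemma}\label{lem:ideal}
Let $\mu\in R$ be nonzero, and let $\mathfrak a\subseteq R$ be an ideal
containing $a_*\mu$ for all $a\in\OK$. Then $\mathfrak a$ contains a power of
$\n$.
\end{lemma}

\begin{proof}
Otherwise $R/\mathfrak a$ has positive dimension, so there is a prime
$\mathfrak p\supseteq\mathfrak a$ with $\dim R/\mathfrak p=1$. The complete
local domain $R/\mathfrak p$ is finite over $\F[\![t]\!]$, for any nonzero $t$
in its maximal ideal. Its fraction field $L$ is thus a local field of
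characteristic $p$, and the natural map $\theta\colon R\to L$ is continuous.
Put $\chi(x):=\theta(\delta_x)$. This is a continuous character
$\OK\to L^\times$, and it is nontrivial because $\mathfrak p\ne\n$.

Since $\mu$ takes values in $\F$, we have $|\int\phi\,d\mu|\le\sup|\phi|$ for
every locally constant $\phi\colon\OK\to L$. So $\mu$ extends to a continuous
linear form on $\mathcal C(\OK,L)$. Passing to the limit in Riemann sums gives
\begin{equation}\label{eq:fourier}
\int_{\OK}\chi(ax)\,d\mu(x)=\theta(a_*\mu)=0\qquad\text{for all }a\in\OK.
\end{equation}

The functions $x\mapsto\chi(ax)$ form a group under multiplication, so their
$L$-span is a subalgebra containing the constants. It separates points.
Indeed, if $x\ne x'$ and $\chi(ax)=\chi(ax')$ for all $a$, then $\chi$ is
trivial on $(x-x')\OK$, so $\chi^{p^n}=1$ for some $n$. In characteristic $p$
this forces $\chi=1$. The span is therefore dense by Kaplansky's theorem, and
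\eqref{eq:fourier} gives $\mu=0$, a contradiction.
\end{proof}

\subsection{Degenerating the torus}

\begin{theorem}\label{thm:faithful}
Let $\pi$ be a smooth representation of $\GL_2(K)$. If $\mu(\Pi)=0$ on $\pi$
for some nonzero $\mu\in R$, then $\SL_2(K)$ acts trivially on $\pi$.
\end{theorem}

\begin{proof}
The set $\mathcal Z:=\{X\in\fs\mid\mu(X)=0\}$ contains $\Pi$, and has three
properties.
\begin{enumerate}[(a)]
\item It is stable under conjugation by $\GL_2(K)$, by \eqref{eq:rules}.
\item It is stable under multiplication by $Q$, since $\mu(QX)=\mu(X)^Q$ by
\eqref{eq:frob} and \eqref{eq:rules}.
\item It is closed in $\fs$. Indeed, for $w\in\pi$ the map
$(x,X)\mapsto\exp(xX)w$ is locally constant on $\OK\times\fs$. As $\OK$ is
compact, $X\mapsto\mu(X)w$ is locally constant. Its zero set is thus closed,
and $\mathcal Z$ is the intersection of these zero sets.
\end{enumerate}
Let $a\in\OK$ be nonzero. By (a) and (b), for every $n\ge0$ the set
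$\mathcal Z$ contains
\[
\begin{pmatrix}a&0\\0&Q^n\end{pmatrix}(Q^n\Pi)
\begin{pmatrix}a&0\\0&Q^n\end{pmatrix}^{-1}
=\begin{pmatrix}0&a\\pQ^{2n}a^{-1}&0\end{pmatrix}.
\]
These matrices tend to $aE$, because $Q$ is a power of $p$. So
$aE\in\mathcal Z$ by (c). Letting $a$ tend to $0$, we also get
$0\in\mathcal Z$.

By \eqref{eq:rules}, the ideal $\mathfrak a:=\{\nu\in R\mid\nu(E)=0\}$ now
contains $a_*\mu$ for all $a\in\OK$. By Lemma~\ref{lem:ideal} it contains
$(\delta_1-1)^{p^m}=\delta_{p^m}-1$ for some $m$. In other words
$\exp(p^mE)=\smat{1&p^m\\0&1}$ acts trivially on $\pi$. All nontrivial
unipotent matrices are conjugate to this one in $\GL_2(K)$, and they generate
$\SL_2(K)$.
\end{proof}

\section{Torus invariants and finite length}\label{sec:local}

We now show that a representation satisfying (H) has finite length, by
combining Proposition~\ref{prop:T} and Theorem~\ref{thm:fl} below.

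\subsection{Torus invariants}

The following is a version, for the $\m$-adic filtration, of the finite
generation statement in \cite[Theorem~1.1]{Zhao}.

\begin{proposition}\label{prop:T}
If $\pi$ satisfies {\rm(H)}, then $\dim_\F\pi^T<\infty$.
\end{proposition}

\begin{proof}
The surjective homomorphism $\beta\colon I_1/Z_1\to\F_q^2$ given by
$\smat{a&b\\pc&d}\mapsto(\overline b,\overline c)$ induces a surjection
$\m/\m^2\to\F\otimes_{\F_p}\F_q^2$, which sends $g-1$ to $1\otimes\beta(g)$.
It is bijective, since its source is spanned by the $2f$ elements $y_j,z_j$.
By \eqref{eq:exp} we have $T\subseteq I_1$ and
$\beta(\exp([\lambda]\Pi))=(\lambda,0)+(0,\lambda)$. Therefore the class in
$\m/\m^2$ of
\[
\tau_j:=\sum_{\lambda\in\F_q^\times}\kappa_j(\lambda)^{-1}
\bigl(\exp([\lambda]\Pi)-1\bigr)
\]
is $t_j:=y_j+z_j$.

Put $M:=\pi^\vee$. By (H), the submodules $J^i\gr M$ form a finite filtration
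of $\gr M$, whose successive quotients are finitely generated over the ring
\eqref{eq:quot}. The quotient of that ring by the $t_j$ is
$\F[y_0,\dots,y_{f-1}]/(y_0^2,\dots,y_{f-1}^2)$, which is finite-dimensional.
The functor $P\mapsto P/\sum_jt_jP$, from $\gr\Lambda$-modules to vector
spaces, is right exact. So the graded vector space $\gr M/\sum_jt_j\gr M$ is
finite-dimensional, and there is an $n_0$ such that
\begin{equation}\label{eq:step}
\m^nM\subseteq\textstyle\sum_j\tau_jM+\m^{n+1}M\qquad\text{for all }n\ge n_0.
\end{equation}

View $w\in\pi^T$ as a linear form on $M$. It vanishes on each $\tau_jM$
because it is fixed by $T$, and on $\m^nM$ for large $n$ by smoothness. By
\eqref{eq:step} and descending induction, it vanishes on $\m^{n_0}M$. Thus
$\pi^T$ embeds in the dual of the finite-dimensional space $M/\m^{n_0}M$.
\end{proof}

\subsection{Finite length}

\begin{theorem}\label{thm:fl}
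Let $\pi$ be a smooth representation of $\GL_2(K)$ with
$d:=\dim_\F\pi^T<\infty$. Then $\pi$ has finite length, and at most $d$ of its
Jordan--H\"older constituents, counted with multiplicity, are
infinite-dimensional.
\end{theorem}

\begin{proof}
For any subquotient $\pi'$ of $\pi$, the dual $\pi'^\vee$ is a compact module
over $R=\F[\![T]\!]$, and $\pi'^\vee/\n\pi'^\vee=(\pi'^T)^\vee$. By the
topological Nakayama lemma, $\pi^\vee$ is generated by $d$ elements. As $R$ is
noetherian, every $\pi'^\vee$ is finitely generated, and so every $\pi'^T$ is
finite-dimensional.

Let $\rk\pi'$ be the rank of $\pi'^\vee$ over the domain $R$. It is additive in
short exact sequences, and $\rk\pi\le d$. If $\rk\pi'=0$, then a nonzero
$\mu\in R$ kills $\pi'^\vee$, so the nonzero measure $(-1)_*\mu$ kills $\pi'$.
Since $T\subseteq\SL_2(K)$, Theorem~\ref{thm:faithful} shows that
\begin{equation}\label{eq:rank0}
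\rk\pi'=0\quad\Longrightarrow\quad\pi'=\pi'^T.
\end{equation}

Descending chains of subrepresentations of $\pi$ are stationary, because
$\pi^\vee$ is a noetherian $R$-module. Let
$\pi_1\subseteq\pi_2\subseteq\cdots$ be an ascending chain. The integers
$\rk\pi_n$ are nondecreasing and at most $d$, hence constant from some index
$N$ on. By \eqref{eq:rank0}, all the $\pi_n/\pi_N$ with $n\ge N$ lie in the
finite-dimensional space $(\pi/\pi_N)^T$. So this chain is stationary too, and
$\pi$ has finite length. Finally, \eqref{eq:rank0} shows that each
infinite-dimensional constituent has rank at least $1$, which gives the bound.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{thm:faithful} and~\ref{thm:fl} work for any finite
extension $K/\Qp$. One may also replace $\Pi$ by any nonzero element of $\fs$,
since such an element is conjugate to $\smat{0&1\\u&0}$ for some $u\in p\OK$.
In particular, for $p\ge5$ they apply to the torus used in \cite{Zhao,DLLM}.
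\end{remark}

\section{Global results}\label{sec:global}

We return to the notation of Section~\ref{sec:main}. As in \cite[\S5]{Ber2},
we also allow $D$ to be totally definite. In that case $\pi(V^v)$ denotes the
Hecke eigenspace attached to $\rbar$ in the space of locally constant
$\F$-valued functions on
$D^\times\backslash(D\otimes_F\mathbb A_F^\infty)^\times/V^v$. We fix a maximal
order $\mathcal O_D$, and write $\rbar_w$ for the restriction of $\rbar$ to a
decomposition group at $w$.

The main theorem of \cite{Ber2} is proved there, as Theorem~5.2.1, in a setting
which includes the following conditions. We refer to them together as (S).
\begin{enumerate}[(S1)]
\item $\rbar$ is generic, and for each $w\mid p$ the representation $\rbar_w$
is generic in the sense of \cite[Definition~11.7]{BP12}.
\item $V^v=\prod_{w\ne v}V_w$ with $V_w\subseteq(\mathcal O_D)_w^\times$. At
each $w\nmid p$ where this inclusion is strict, the framed deformation ring of
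$\rbar_w^\vee$ is formally smooth over $W(\F)$.
\item For $w\mid p$, $w\ne v$, the group $V_w$ is normal in
$\GL_2(\mathcal O_{F_w})$ and lies in $1+p\mathrm M_2(\mathcal O_{F_w})$.
\end{enumerate}
Condition (S3) costs nothing, as shrinking $V^v$ enlarges $\pi(V^v)$. We treat
both the setting (S) and the unrestricted statement of
Theorem~\ref{thm:intro-global}.

\subsection{The main hypothesis in the global setting}

Under (S), the finite group
$\Delta:=\prod_{w\mid p,\,w\ne v}\GL_2(\mathcal O_{F_w})/V_w$ acts on
$\pi(V^v)$, commuting with $\GL_2(K)$. Its irreducible representations are the
tensor products $\sigma=\bigotimes_w\sigma_w$ of Serre weights. Put
\[
\pi(V^v,\sigma):=\Hom_\Delta(\sigma,\pi(V^v)).
\]
We quote two results from the literature.

\begin{theorem}\label{thm:input}
\leavevmode
\begin{enumerate}[(i)]
\item {\rm(Breuil--Herzig--Hu--Morra--Schraen, Wang.)} Assume {\rm(S)}. For
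each irreducible $\sigma$, the representation $\pi(V^v,\sigma)$ is either zero,
or admissible with a central character and satisfies \eqref{eq:mult}.
\item {\rm(Sorgdrager.)} Let $\rbar$ be absolutely irreducible and $V^v$
arbitrary. The Hecke eigenspace attached to $\rbar$ in
$\varinjlim_{V_v}H^1_{\text{\rm\'et}}(X_{V^vV_v}\times_F\overline F,\F)$, or in
the above space of functions if $D$ is definite, satisfies {\rm(H)}.
\end{enumerate}
\end{theorem}

In (i), the representation vanishes unless every $\sigma_w$ is a Serre weight
of $\rbar_w^\vee$, by \cite{GK14}. In the remaining case the assertion is
\cite[Theorem~6.3(ii)]{Wang23} together with
\cite[Proposition~6.4.6]{BHHMS1}; see \cite[\S2.6]{BHHMS4} for this form of the
global setting. It is one of the results that \cite[Theorem~5.2.2]{Ber2} also
takes from these sources.

Part (ii) comes from the proof of \cite[Theorem~5.3.1]{SorThesis}, with
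\cite[Theorem~9.20, Remark~9.26]{DPS}, and we quote it in the form recorded in
\cite[\S1]{DLLM}. It is phrased there with the Casimir ideal. For $K$
unramified and $p\ge5$ that condition is equivalent to (H), see
\cite[\S6.4]{Sor} and \cite[\S2.2]{Zhao}. We need (ii) only outside the
setting (S).

\subsection{Finite length}

\begin{theorem}\label{thm:global}
Let $\rbar$ be generic, or more generally absolutely irreducible. Then
$\pi(V^v)^T$ is finite-dimensional and $\pi(V^v)$ has finite length over
$\GL_2(K)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:fl}, it suffices to show that $W:=\pi(V^v)^T$ is
finite-dimensional.

Suppose first that (S) holds. For every irreducible representation $\sigma$ of
$\Delta$, the space $\Hom_\Delta(\sigma,W)=\pi(V^v,\sigma)^T$ is
finite-dimensional, by Theorem~\ref{thm:input}(i), Lemma~\ref{lem:mult} and
Proposition~\ref{prop:T}. Apply the left exact functor $\Hom_\Delta(-,W)$ to a
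composition series of $\F[\Delta]$. This shows that
$W=\Hom_\Delta(\F[\Delta],W)$ is finite-dimensional.

In general, $\pi(V^v)$ embeds in the eigenspace of
Theorem~\ref{thm:input}(ii). In the definite case the two are equal. In the
indefinite case, evaluation at a nonzero vector of $\rbar$ is injective on
\eqref{eq:pi} because $\rbar$ is irreducible, and it lands in the eigenspace by
the Eichler--Shimura relation (cf.\ \cite[\S4]{BDJ10}). By
Proposition~\ref{prop:T} the $T$-invariants of the eigenspace are
finite-dimensional, and hence so is $W$.
\end{proof}

\end{document}
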